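# Using Spreading Metrics in the Mapping of Quantum Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Before a quantum circuit can run on a device, SWAP gates must be inserted so that every two-qubit gate acts on coupled physical qubits. The ZDD mapper of Smith et al. does this heuristically, with no bound on its distance from the optimum. We give a randomized polynomial-time mapper with such a bound on every connected device. On $m$ physical qubits, its expected two-qubit gate count is within a factor $O(\kappa\log^5 m)$ of the optimum, where $\kappa$ measures how unevenly the balls of the coupling graph grow. The bound needs no spare qubits, is independent of the circuit length, and holds even if the optimum may reorder independent gates. It is polylogarithmic on all vertex-transitive devices and on grid and heavy-hex lattices. On arbitrary connected subgraphs of the $d$-dimensional grid it is $\tilde O(m^{1-1/d})$, and we prove that this exponent is optimal unless P = NP.

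## 1 Introduction

A NISQ-era device can apply a two-qubit gate only to a pair of physical qubits joined by a coupler. A compiler must therefore place the pseudo qubits of a circuit on the device and move them with SWAP gates as the computation proceeds. Two-qubit gates are a main source of error, so their total number is a standard measure of a mapping.

Optimal routing is NP-hard even on a path [4], and practical mappers are heuristic [2, 3]. Smith et al. [1] use zero-suppressed decision diagrams (ZDDs) to grow maximal partitions of a circuit, and evaluate the resulting gate counts on rings. Their method has no approximation guarantee, and it leaves the mapping unfinished when no partition covers the circuit. Yuan and Zhang [5] determine the worst-case depth overhead of each device, but do not compare with the optimum for a given circuit.

The closest guarantees concern dynamic minimum linear arrangement. Up to constant factors, this is the mapping problem on a path of $n$ qubits with a fixed gate order. Its approximation ratio has been lowered from $O(\log^2 n)$ [6] to $O(\log n\log\log n)$ [7] and then to $O(\sqrt{\log n}\log^* n)$ [8]. Static placement on a grid has an $O(\log n)$-approximation [9]. We know of no earlier guarantee of this kind for general coupling graphs, or against an optimum that reorders gates.

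In this paper, we give a guarantee that covers both (Theorem 1), and show that its dependence on the device is essentially optimal (Theorem 2). Two problems have to be solved:

1. finding a relaxation that remains valid when gates are reordered;
2. moving qubits through a full device without shifting many others or separating those that interact.

For the first, we use spreading metrics [10] and random ultrametrics [11] on short windows of the circuit. Windows and spreading metrics also appear in [6, 7], where the constraints refer to time slices. Ours instead count the distinct qubits near a gate, in the spirit of Hong and Kung [12]. For the second, we build a data structure from ideas in tiered vectors [13, 14], skip lists [15] and buddy allocation [16]. The hardness proof follows the pattern of packing reductions for graph partitioning [17]; see [18] for hardness of static quadratic assignment.

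## 2 Preliminaries

### 2.1 Graphs

Logarithms are binary. Let $(P,E)$ be a connected graph with $m\ge2$ vertices and shortest-path distance $\operatorname{dist}$. Write $B(p,r)$ for the closed ball of radius $r$ around $p$, and $\beta(r)=\max_p|B(p,r)|$. For $1\le s\le m$, let $\rho(p,s)$ be the least $r$ with $|B(p,r)|\ge s$. Define

$$\rho^-(s)=\min_p\rho(p,s),\qquad \rho^+(s)=\max_p\rho(p,s),\qquad \kappa=\max_{2\le s\le m}\frac{\rho^+(s)}{\rho^-(s)}.$$

We call $\kappa$ the *irregularity* of the graph. Note that $\rho^-(1)=\rho^+(1)=0$.

**Example 1.** A ring has $\rho^-(s)=\rho^+(s)=\lceil (s-1)/2\rceil$, so $\kappa=1$. On a path with $m\ge3$, the endpoints give $\rho^+(s)=s-1$, so $\kappa=2$.

A SWAP exchanges the contents of the two ends of an edge. The next fact is standard in token swapping [19].

**Lemma 1.** *Any permutation $\pi$ of the vertex contents can be realized with at most $2\sum_p\operatorname{dist}(p,\pi(p))$ SWAPs.*

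*Proof.* Going out and back along a shortest path exchanges the contents of $p$ and $q$ with $2\operatorname{dist}(p,q)-1$ SWAPs and restores all others. Each cycle of $\pi$ is a product of such exchanges, using each pair of consecutive vertices of the cycle at most once. ∎

### 2.2 Ultrametrics

A metric $\nu$ is an *ultrametric* if $\nu(x,z)\le\max\{\nu(x,y),\nu(y,z)\}$ for all points. Any two of its balls are nested or disjoint, so the points can be ordered to make every ball an interval.

We use the theorem of Fakcharoenphol, Rao and Talwar [11]: *given a metric $\mu$ on $N\ge2$ points, one can sample in polynomial time an ultrametric $\nu\ge\mu$ such that $\mathbb E\,\nu(x,y)\le O(\log N)\,\mu(x,y)$ for all $x,y$.*

### 2.3 Physical quantum architectures

**Symmetric devices.** Every vertex-transitive graph has $\kappa=1$. This includes rings, tori, hypercubes and all connected Cayley graphs.

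**Lattices.** In a grid with sides $m_1,\dots,m_d$, we have $\beta(r)\le\prod_i\min(2r+1,m_i)\le|B(p,2dr)|$ for every $p$ and integer $r$. Hence $\kappa\le2d$. Also $\kappa=O(1)$ whenever all balls of radius $r$, up to the diameter, have $\Theta(r^2)$ vertices. Square patches of the heavy-hex lattice are an example.

**Lattices with dead qubits.** A connected subgraph of $\mathbb Z^d$ has $\beta(r)\le(3r)^d$ for $r\ge1$, and $\rho^+(s)\le s-1$. Hence $\kappa\le3m^{1-1/d}$.

## 3 Problem formulation

As in [1], a circuit consists of a set $V$ of $n$ pseudo qubits and a sequence of two-qubit gates $g_1,\dots,g_k\in\binom V2$. One-qubit gates are ignored. A device is a connected graph $(P,E)$ with $m\ge n\ge2$ physical qubits. For each $v\in V$, any two consecutive gates on $v$ are joined by a *wire* with *carrier* $v$. There are at most $2k$ wires.

**Definition 1 (Mapping).** A mapping consists of a freely chosen injective placement $\varphi:V\to P$ and a sequence of SWAPs and gate executions. Each gate is executed once, while its two qubits are adjacent. Gates sharing a qubit keep their relative order. A mapping with $S$ SWAPs has *cost* $k+S$, and $\mathrm{OPT}$ is the minimum cost.

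**Example 2.** The circuit $\{a,b\},\{b,c\},\{a,c\}$ cannot run on a three-vertex path without a SWAP. Placing $b$ in the middle and swapping $a$ with $b$ before the last gate gives $\mathrm{OPT}=4$.

Counting each SWAP as three native gates changes all ratios by at most a factor of three. The term $k$ cannot be dropped. It is NP-complete to decide whether a tree is a subgraph of the square grid [20], so unless P = NP the SWAP count alone has no multiplicative approximation on grids.

Our mapper works through a list of the pseudo qubits, which supports two operations. A *move of span $x$* takes out an item and reinserts it $x$ positions away. A *query* names two neighbouring items and has span 1.

**Definition 2 (List schedule).** A list schedule is an initial list of $V$ and a sequence of moves and queries, whose queries are $g_1,\dots,g_k$ in this order.

A *cost function* is a nondecreasing, subadditive function $w$ on the nonnegative integers with $w(0)=0<w(1)$. It satisfies

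$$w(y)\le\lceil y/x\rceil\,w(x)\le2(y/x)\,w(x)\qquad(1\le x\le y).\tag{1}$$

The *$w$-cost* of a schedule is the sum of $w(\text{span})$ over its operations.

## 4 Finding list schedules

We first show that any mapping induces a metric on the gates in which small balls involve few qubits. The difficulty is that many qubits may visit the same place at different times. We handle this by letting each SWAP lengthen every wire present at that moment, by an amount that decreases with distance. Let $H_n=\sum_{i\le n}1/i$.

**Lemma 2.** *For every mapping with $S$ SWAPs there is a metric $\mu$ on the gates, with $1\le\mu(g,h)\le m$ for $g\ne h$, such that:*

1. *the sum of $\mu$ over all wires is at most $8k+4(2+H_n)S$;*
2. *for every gate $g$ and $0\le r<m$, the gates within $\mu$-distance $r$ of $g$ act on at most $9\beta(r)$ distinct qubits.*

*Proof.* Let $\tau(g)$ be the time at which the mapping executes $g$. For each SWAP, fix one endpoint as its *site*. Rank the pseudo qubits $1,\dots,n$ by their distance from the site just before the SWAP, breaking ties arbitrarily.

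Give each wire an initial length of 1. For every SWAP performed between the two gates of the wire, add $1/i$, where $i$ is the rank of the carrier. Add a further 1 if the SWAP moves the carrier. The total length is at most $2k+(2+H_n)S$. Let $\lambda$ be the resulting shortest-path distance between gates, and put $\mu=\min(4\lambda,m)$. This is a metric satisfying (1).

For (2), let $R=\lfloor r/4\rfloor$. If $R=0$, only $g$ is within distance $r$, so assume $R\ge1$. Let $p$ be the position of one qubit of $g$ at time $\tau(g)$. Take a gate $h$ with $\mu(g,h)\le r$ and a path of wires from $g$ to $h$ of length at most $r/4<2R$.

A change of carrier at a gate changes the position by one, and is paid for by the initial length of the next wire. Each step of a carrier is paid for by the further 1. Thus every carrier on the path stays in $B(p,R)$ for the duration of its wire. In particular, both qubits of $h$ lie in $B(p,2R)$ at time $\tau(h)$.

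Call a SWAP *local* if both its endpoints lie in $B(p,3R)$. Every local SWAP between $\tau(g)$ and $\tau(h)$ occurs during some wire of the path. The carrier of that wire is within distance $4R$ of the site, so its rank is at most $\beta(4R)$. The SWAP therefore adds at least $1/\beta(4R)$ to the length of the path. It follows that there are at most $2R\beta(4R)$ such SWAPs.

Apply this to the earliest and the latest gate within distance $r$ of $g$. The time interval between them contains at most $4R\beta(4R)$ local SWAPs.

Now consider the qubits of all gates within distance $r$ of $g$. At most $\beta(3R)$ of them lie in $B(p,3R)$ at time $\tau(g)$. Each of the others lies in $B(p,2R)$ at some time in the interval, so it takes part in at least $R$ local SWAPs of the interval. A SWAP moves at most two qubits, so there are at most $8\beta(4R)$ others. The total is at most $9\beta(4R)\le9\beta(r)$. ∎

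Property (2) does not mention the order of execution, so it can be imposed without knowing the optimal order. Split $g_1,\dots,g_k$ into *windows* of $n^2$ consecutive gates, the last possibly shorter. For a window $J$, let $V_J$ be the set of qubits it acts on. Consider the linear program

$$
\begin{aligned}
\text{minimize }&\sum_{\text{wires }gh\text{ inside }J}\mu(g,h)\\
\text{subject to }&\ \mu\text{ is a metric on }J,\quad 1\le\mu(g,h)\le m&&(g\ne h),\\
&\ \delta(g,v)\le\mu(g,h)&&(g,h\in J,\ v\in h),\\
&\sum_{v\in W}\delta(g,v)\ge\sum_{i=1}^{|W|}\rho^-(\lceil i/9\rceil)&&(g\in J,\ W\subseteq V_J).
\end{aligned}\tag{2}
$$

The last family of constraints is separated by sorting the values $\delta(g,\cdot)$. The program can therefore be solved in polynomial time.

**Corollary 1.** *The optimal values of program (2), summed over all windows, are $O(\log n)\,\mathrm{OPT}$.*

*Proof.* Restrict the metric of Lemma 2 for an optimal mapping to $J$. Let $\delta(g,v)$ be the distance from $g$ to the nearest gate of $J$ on $v$, and let $r$ be the $i$-th smallest of the values $\delta(g,\cdot)$. If $r<m$, then $i\le9\beta(r)$, which gives $r\ge\rho^-(\lceil i/9\rceil)$. If $r=m$, this inequality is immediate. So the solution is feasible, and the first part of Lemma 2 bounds the total value. ∎

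**Lemma 3.** *Let $w$ be a cost function with $w(x)\le\gamma(\rho^-(x)+1)$ for $1\le x\le n$. A random list schedule of expected $w$-cost $O(\gamma\log^2n)\,\mathrm{OPT}$ can be computed in polynomial time.*

*Proof.* For each window $J$, solve program (2) and sample an ultrametric $\nu\ge\mu$ as in Section 2.2. Order the gates of $J$ so that every $\nu$-ball is an interval. This order serves only to sort the list; the gates are still executed in their given order.

Each qubit of $V_J$ has a *key*, initially its first gate in $J$. Keep the list sorted by key, with the qubits outside $V_J$ at the end. To execute a gate $g$, change the keys of its two qubits to $g$ and move them accordingly. They are the only qubits with this key, so they are neighbours and can be queried.

Consider a move from key $h$ to key $g$, and put $r=\nu(g,h)\ge1$. The keys of all items it passes lie in the $\nu$-ball of radius $r$ around $g$, and hence within $\mu$-distance $r$ of $g$. Let $W$ be the set of qubits of the gates in this ball, and let $j=|W|$. The span is less than $j$, and $\delta(g,v)\le r$ for all $v\in W$. Keeping only the terms with $i\ge\lceil j/2\rceil$ in the constraint for $W$ gives

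$$jr\ge\frac j2\,\rho^-(\lceil j/18\rceil).$$

The move therefore costs at most

$$w(j)\le18\,w(\lceil j/18\rceil)\le18\gamma(2r+1)\le54\gamma\,\nu(g,h).$$

Each wire inside a window causes at most one move. Since $|J|\le n^2$, the ultrametric stretches each wire by $O(\log n)$ in expectation. By Corollary 1, these moves have expected cost $O(\gamma\log^2n)\,\mathrm{OPT}$.

The queries cost $k\,w(1)\le\gamma k$. Between windows, the list is re-sorted by at most $n$ moves, each costing at most $w(n)\le\gamma n$. Charging these to the $n^2$ gates of the preceding window adds at most $\gamma k$. Finally, $k\le\mathrm{OPT}$. ∎

## 5 Placing the list on the device

### 5.1 Ordering the physical qubits

For a cyclic order $p_0,\dots,p_{m-1}$ of $P$, with indices taken modulo $m$, define

$$a(y)=\frac1m\sum_{i=0}^{m-1}\operatorname{dist}(p_i,p_{i+y}),\qquad w(x)=\max_{0\le y\le x}a(y).\tag{3}$$

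The triangle inequality makes $a$ subadditive, so $w$ is a cost function.

**Lemma 4.** *One can compute in polynomial time an order for which $w(x)\le64\lceil\log m\rceil(\rho^+(x)+1)$ for $1\le x\le m$.*

*Proof.* We use nested nets. Let $P_0=P$. For $1\le j\le\lceil\log m\rceil$, let $P_j$ be a maximal subset of $P_{j-1}$ with pairwise distances at least $2^j$. The last set is a single vertex. Give each vertex of $P_{j-1}$ a nearest vertex of $P_j$ as its parent; it is at distance less than $2^j$.

A *level-$j$ cluster* consists of the vertices with a given ancestor in $P_j$. Its diameter is less than $2^{j+2}$. Order $P$ so that every cluster is an interval.

Fix $y\le x$ and put $r=\rho^+(x)+1$. We claim that, for uniformly random $i$, the vertices $p_i$ and $p_{i+y}$ lie in different level-$j$ clusters with probability at most $8r/2^j$. This is immediate if $|P_j|=1$ or $2^j<4r$.

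Otherwise, each $q\in P_j$ is the start of a shortest path of length at least $2^j$. On it, take the vertices at distances $0,2r,4r,\dots$ from $q$, up to $2^{j-1}-r$. There are at least $2^j/(8r)$ of them. The balls of radius $r-1$ around them are disjoint, and each has at least $x$ vertices. They lie in $B(q,2^{j-1}-1)$, so they are also disjoint for different $q$. Hence $|P_j|\le8rm/(2^jx)$. The order has $|P_j|$ boundaries between level-$j$ clusters, so the probability is at most $x|P_j|/m\le8r/2^j$, as claimed.

If $j$ is the highest level separating two vertices, their distance is less than $2^{j+3}$. Summing over $0\le j<\lceil\log m\rceil$ gives $a(y)\le64r\lceil\log m\rceil$. ∎

### 5.2 Storing a list without empty cells

Storing the list directly in this order is too expensive. A move of span $x$ would shift about $x$ qubits, while on a square grid $\rho^+(x)$ is only $O(\sqrt x)$. We therefore let the storage order differ from the list order.

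A *layout* is a bijection from the items to the *cells* $0,\dots,n-1$. It may change at each move. The *layout cost* of a move is the sum, over all items, of $w(|\text{new cell}-\text{old cell}|)$. The layout cost of a query is $w$ of the distance between the two cells.

Put $\Lambda=1+\lceil\log n\rceil$. We define a recursive structure that stores a list of length $z\le n$ in $z$ consecutive cells.

**Base case.** If $w(z)<16\Lambda w(1)$, the items never change cells.

**Blocks.** Otherwise, let $s$ be the largest power of two with $16\Lambda w(s)\le w(z)$. By maximality and Eqn. (1),

$$16\Lambda w(s)\le w(z)<32\Lambda w(s),\qquad z>15\Lambda s.\tag{4}$$

Let $t=\lceil z/(\Lambda s)\rceil$, so that $2\le t\le2z/(\Lambda s)$ and $t<z$. Choose a uniformly random set of $t$ list positions as *leaders*. Independently, choose a uniformly random offset $\sigma\in\{0,\dots,s-1\}$.

Read the list cyclically. A *group* runs from one leader up to, but excluding, the next. The members of a group of size $y$ receive the coordinates $\sigma,\dots,\sigma+y-1$. A *dyadic interval* is a set $\{c2^i,\dots,(c+1)2^i-1\}$ with $2^i\le s$. The *blocks* of the group are the maximal dyadic intervals in its coordinate range. There are at most two of each length below $s$, and so at most $y/s+2\log s$ in all.

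**Example 3.** For $s=4$, $\sigma=3$ and $y=8$, the blocks are $\{3\},\{4,5,6,7\},\{8,9\},\{10\}$. If the group gains an item, the last two blocks give way to $\{8,9,10,11\}$.

A block of length $\ell$ occupies an *aligned segment*, meaning $\ell$ consecutive cells whose first index is a multiple of $\ell$. Initially this is achieved by placing the blocks in order of decreasing length. Each block stores its items recursively, with independent random choices.

A *replacement* in a block deletes one item and inserts one, possibly the same item. The block performs it by moving the outgoing item to the list position of the incoming item, and then handing over its cell. A replacement thus causes at most one move in the block.

**Operations of span $x\le s$.** The leaders stay at their positions, so the blocks remain the same sets of positions. Call a gap between consecutive positions a *cut* if it separates two blocks. Let $j$ be the number of cuts among the $x$ gaps that the operation spans.

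- If $j=0$, pass the operation to the block containing it.
- If $j\ge1$, a query is answered from the current cells, and a move causes one replacement in each of $j+1$ blocks. These blocks are distinct by Eqn. (4).

**Moves of span $x>s$.** The leader marks travel with their items. Let $v$ be the moved item. Delete $v$ from the cyclic list and split the remainder into arcs, each starting at one of the other leaders. Let $U$ consist of $v$ and the at most two arcs containing its old and new places. Groups outside $U$ do not change.

- If $v$ is a leader, discard all blocks in $U$ and build the new ones afresh. By Appendix A, making room translates other blocks of total length at most $\frac12|U|\log s$.
- If $v$ is not a leader, a group changes only by losing $v$, gaining $v$, or both. Each block whose coordinates survive therefore needs at most one replacement.
- If, in addition, $v$ changes group, the last block of the shrinking group, of length $\ell_1$, gives way to shorter blocks. The growing group gets a new last block, of length $\ell_2$. These new blocks are built afresh and have total length $\ell_1+\ell_2-1$. By Appendix A, making room translates blocks of total length less than $\ell_2$.

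An operation causes at most one operation in each block, and the recursion has depth at most $\Lambda$. The structure therefore runs in polynomial time.

**Lemma 5.** *For any cost function $w$ and any fixed sequence of operations, each operation of span $x$ has expected layout cost $O(\log^2n)\,w(x)$.*

*Proof.* Each operation transforms the set of leader positions by a permutation that depends only on the operation. This set therefore stays uniformly distributed and independent of $\sigma$. The operations received by a block do not depend on the block's own random choices. We may thus condition on the leaders and the offset, and apply induction inside the blocks.

*Cuts.* There are at most $z/s+2t\Lambda\le5z/s$ blocks. The distribution of the cuts is invariant under rotation, so each gap is a cut with probability at most $5/s$. For $x\le s$, this gives

$$\mathbb E\,j\le5x/s.\tag{5}$$

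*Arbitrary moves.* Let $Y$ be the number of blocks that receive a move or a replacement. Let $X$ be the number of items that end in a new block, end in a translated block, or enter a block by a replacement. Each of these items costs at most $w(z)$. The cost of every other item is included in the cost of the move inside its block. We show that

$$\mathbb E\,X\le20\Lambda,\qquad\mathbb E\,Y\le8\Lambda.\tag{6}$$

For $x\le s$, we have $X,Y\le j+1$, and Eqn. (5) suffices.

For $x>s$, condition on whether $v$ is a leader. The other leaders form a uniform $t'$-subset of $z-1$ items, with $t'\in\{t-1,t\}$. Starting from a fixed gap, the number of items up to and including the first leader in either direction has mean $z/(t'+1)\le\Lambda s$. An arc containing a fixed gap thus has expected size at most $2\Lambda s-1$. Under either condition, $\mathbb E|U|\le4\Lambda s$.

The item $v$ is a leader with probability $t/z\le2/(\Lambda s)$. In that case $Y=0$ and $X\le\Lambda|U|$, which contributes at most $8\Lambda$ to $\mathbb E\,X$.

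If $v$ is not a leader, then $Y\le|U|/s+4\log s$, which has expectation at most $8\Lambda$. Also $X\le\ell_1+2\ell_2+Y$, where $\ell_1=\ell_2=0$ if $v$ stays in its group. The last block of a group of size $y$ has a length that divides $\sigma+y$. Since $\sigma$ is independent of $y$, its expected length is at most $\sum_{i=0}^{\log s}2^i2^{-i}\le\Lambda$. This case therefore contributes at most $11\Lambda$ to $\mathbb E\,X$, which proves Eqn. (6).

It follows by induction on $z$ that every move has expected cost at most

$$40\Lambda\,w(z).\tag{7}$$

Indeed, the cost is zero in the base case. Otherwise, by Eqns. (4) and (6), it is at most $20\Lambda w(z)+8\Lambda\cdot40\Lambda w(s)\le40\Lambda w(z)$.

*Dependence on the span.* If $x>s$, Eqns. (4) and (7) bound the expected cost by $1280\Lambda^2w(x)$.

If $x\le s$ and $j=0$, the operation passes to a block with the same span. If $j\ge1$, its conditional expected cost is at most

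$$(j+1)\bigl(w(z)+40\Lambda w(s)\bigr)\le7j\,w(z).$$

By Eqns. (5), (4) and (1), this case contributes at most

$$35\,(x/s)\cdot32\Lambda\,w(s)\le2240\Lambda\,w(x).$$

In the base case, a query costs less than $16\Lambda w(1)$. Blocks have length at most $z/2$, so induction bounds the expected cost by $(1280\Lambda^2+2240\Lambda\log z)\,w(x)$. ∎

## 6 List mapping in the quantum compilation flow

The mapper is applied after a circuit has been decomposed into one- and two-qubit gates. Its output satisfies all coupling constraints, so no further routing is needed.

> **Algorithm 1: Map a circuit**
>
> **Data:** gates $g_1,\dots,g_k$ and a connected device $(P,E)$
> **Result:** a mapping that executes the gates in their given order
>
> 1. Compute the order $p_0,\dots,p_{m-1}$ of Lemma 4 and the function $w$ of Eqn. (3).
> 2. Compute a list schedule by Lemma 3.
> 3. Draw $\theta$ uniformly from $\{0,\dots,m-1\}$, and identify cell $c$ with $p_{\theta+c}$.
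> 4. Build the structure of Section 5.2 on the initial list. Its layout is the initial placement.
> 5. For each move, update the layout and realize the change by Lemma 1.
> 6. For each query, bring the two qubits together along a shortest path, execute the gate, and undo these SWAPs.

Steps 5 and 6 are interleaved in the order of the schedule.

**Theorem 1.** *For every circuit and every connected device, Algorithm 1 runs in polynomial time and always returns a valid mapping. Its expected cost is*

$$O(\kappa\,\log m\,\log^4n)\cdot\mathrm{OPT}.$$

*Proof.* By Lemma 4, the hypothesis of Lemma 3 holds with $\gamma=64\kappa\lceil\log m\rceil$. The schedule therefore has expected $w$-cost $O(\kappa\log m\log^2n)\,\mathrm{OPT}$. By Lemma 5, the expected total layout cost is larger by a factor of at most $O(\log^2n)$.

The shift $\theta$ is independent of the schedule and the layouts. The expected device distance between cells $c$ and $c'$ is thus $a(|c-c'|)\le w(|c-c'|)$. By Lemma 1, a move uses at most twice the total distance travelled by its items. A query at distance $D$ uses $2D-1$ two-qubit gates, including the gate itself. The expected cost of the mapping is therefore at most twice the expected layout cost. ∎

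By Markov's inequality, the best of $i$ independent runs is within twice this bound with probability at least $1-2^{-i}$.

**Corollary 2.** *Algorithm 1 has ratio $O(\log^5m)$ on vertex-transitive devices, on rectangular grids of fixed dimension, and on square heavy-hex patches. It has ratio $O(m^{1-1/d}\log^5m)$ on connected subgraphs of $\mathbb Z^d$.*

This follows from the bounds on $\kappa$ in Section 2.3. Since the algorithm keeps the given gate order, Theorem 1 also shows that reordering independent gates can lower the optimum by at most a factor $O(\kappa\log^5m)$.

On the rings used in [1], and on paths, Section 5 can be bypassed. Store the list on consecutive physical qubits, so that a move of span $x$ takes $x$ SWAPs. Lemma 3 with $w(x)=x$ and $\gamma=2$ then gives ratio $O(\log^2n)$. Against an optimum restricted to the given gate order on a path, the ratio of [8] remains better.

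## 7 Hardness results

We now show that the factor $\kappa$ cannot be avoided.

**Theorem 2.** *Fix $d\ge2$ and $\varepsilon>0$. It is NP-hard to approximate $\mathrm{OPT}$*

1. *within $m^{1-1/d-\varepsilon}$ on connected induced subgraphs of $\mathbb Z^d$;*
2. *within $m^{1-\varepsilon}$ on trees of maximum degree three.*

*Both statements also hold if the gate order is fixed.*

*Proof.* We reduce from Bin Packing, which is NP-complete with numbers written in unary [21]. An instance has positive integer item sizes $a_i\le A$ and $N$ bins of capacity $A$. We may assume $\sum_ia_i\le NA$. Let $I\ge2$ bound $A$, $N$ and the number of items. For an integer constant $c$ chosen below, put

$$K=(AI^c)^d,\qquad M=K/A,\qquad L=\lceil\log K\rceil.$$

*The device.* Take $N$ *modules* of $K$ vertices each. Join them in a row by paths with $K$ inner vertices, so that $m\le2NK$.

For (1), a module is a cube of side $AI^c$, and the paths run along the first coordinate axis. Its diameter is $D\le dK^{1/d}$. For (2), a module is a balanced binary tree, and the paths are attached at two different leaves. Its diameter is $D\le2L$.

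*The circuit.* Item $i$ has $s_i=a_iM$ qubits, indexed modulo $s_i$. It has a gate $\{x,x+2^j\}$ for every index $x$ and every $j\ge0$ with $2^j<s_i$. List the gates in any order. Then $n\le NK\le m$ and $k\le NKL$, and each qubit is in at most $2L$ gates.

*If a packing exists,* place each item in the module of its bin. Executing each gate by a round trip costs at most $2NKLD$ in total and keeps the given order.

*Conversely,* suppose some mapping has cost $C\le M^2/(256LA)$, with initial placement $\varphi$. The initial distance between the qubits of a gate is at most one plus the number of SWAPs that move them. Therefore

$$\sum_{\text{gates }\{u,v\}}\operatorname{dist}(\varphi(u),\varphi(v))\le k+4LS\le4LC\le\frac{M^2}{64A}.$$

Fix an item $i$ and a difference $0\le y<s_i$. Connect each index $x$ to $x+y$ through the gates given by the binary digits of $y$. Over all $x$, each gate is used at most once, so

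$$\sum_x\operatorname{dist}(\varphi(x),\varphi(x+y))\le\frac{M^2}{64A}.$$

Sum over $y$ and average over $x$. Some qubit of the item then has total distance at most $M^2/(64A)$ to all the others. The ball of radius $M/16$ around it misses at most $M/(4A)$ of the item's qubits. It therefore contains at least $s_i(1-\frac1{4A})\ge\frac34M$ of them.

A ball of this radius that meets no module has at most $M/8+1<\frac34M$ vertices, since $M\ge2$. So the ball meets a module, and we assign the item to that module. The ball lies within distance $M/8$ of the module, a region with at most $K+M/4$ vertices. If the items assigned to one module have total size $T$, then

$$T\Bigl(1-\frac1{4A}\Bigr)\le A+\frac14.$$

For $T\ge A+1$ the left side is at least $A+\frac12$. Hence $T\le A$, and the assignment is a packing.

*The gap.* The two cost bounds differ by a factor of

$$\frac{M^2/(256LA)}{2NKLD}\ge\frac{K}{512\,I^4L^2D}.$$

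We have $I\le K^{1/(cd)}$ and $m\le2IK$. For a sufficiently large constant $c$ and all sufficiently large $I$, this factor exceeds $m^{1-1/d-\varepsilon}$ in case (1) and $m^{1-\varepsilon}$ in case (2). ∎

A gap this large also rules out randomized algorithms with these expected ratios unless NP = RP. Since $\kappa\le m$, no ratio $\kappa^{1-\varepsilon}\log^{O(1)}m$ is possible on all devices under the same assumption. Table 1 collects the bounds.

**Table 1.** Approximation ratios for the two-qubit gate count, against an optimum that may reorder independent gates.

| Device | Achieved | NP-hard |
|---|---|---|
| Any connected graph | $O(\kappa\log^5m)$ | $\kappa^{1-\varepsilon}$ |
| Connected subgraph of $\mathbb Z^d$ | $O(m^{1-1/d}\log^5m)$ | $m^{1-1/d-\varepsilon}$ |
| Vertex-transitive graph, grid, heavy-hex patch | $O(\log^5m)$ | |
| Ring or path | $O(\log^2n)$ | |

## 8 Conclusion

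We have given a polynomial-time mapper with a worst-case guarantee on every connected device. The guarantee is polylogarithmic on symmetric and lattice architectures, and its polynomial dependence on irregularity is optimal. For square-lattice chips with arbitrary dead qubits, the approximation threshold is $m^{1/2\pm\varepsilon}$.

The results are theoretical. The constants are large, and we report no experiments. Lowering the logarithmic exponent and allowing commutation of gates that share a qubit are natural next questions.

## Appendix A. Implementation of block operations

The cells of a structure are tiled by aligned segments whose lengths are powers of two. The segment of a discarded block is marked *free*. A free segment of length at least two splits into two free halves at no cost. Merging uses the buddy principle [16].

**Lemma 6.** *Two free segments of length $\ell$ can be merged into one aligned free segment of length $2\ell$ by translating blocks of total length at most $\ell$. All segments remain aligned.*

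*Proof.* The *buddy* of an aligned range of length $\ell$ is the other half of the aligned range of length $2\ell$ containing it. At most one aligned range of length $\ell$ within the cells $0,\dots,z-1$ has a buddy extending past the last cell. So one of the two free segments has its buddy inside the cells.

No longer segment meets this buddy, since it would also contain the free segment. The buddy is therefore a union of segments. Exchange it with the second free segment, unless the two coincide. The translation is by a multiple of $\ell$, so alignment is preserved. ∎

**When a leader moves.** Split all freed segments into single cells. Build each new block of length $\ell$ in $\log\ell$ rounds of pairwise merges. Each round translates blocks of total length at most $\ell/2$. Over all new blocks, the total is at most $\frac12|U|\log s$.

**When a non-leader changes group.** Split the last segment of the shrinking group into segments of lengths $\ell_1/2,\dots,2,1$ and one spare cell. If $\ell_1=1$, only the spare cell results. The growing group discards blocks of lengths $1,2,\dots,\ell_2/2$, and none if $\ell_2=1$. Merge the spare cell with their segments in increasing order of length. This produces a free segment of length $\ell_2$ and translates blocks of total length at most $\ell_2-1$.
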